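\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\brk}{\operatorname{brk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\begin{abstract}
Draisma and Kuttler proved that the tensors of border rank at most $k$
form the zero set of polynomials whose degree is bounded in terms of $k$,
whatever the number and the sizes of the tensor factors. We give a short,
finite-dimensional proof of their theorem. It shows that a tensor of
border rank larger than $k$ can be contracted to at most $k(2k+1)$ factors
while keeping its border rank larger than $k$. The tools are linear
algebra, the completeness of the Grassmannian, and the greedy choice of an
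independent set in a graph. As a by-product, the degree bound becomes
explicit and independent of the field.
\end{abstract}

\title{Border rank is witnessed\\ by few tensor factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

Equations for tensors of low rank are used to prove lower bounds in
complexity theory and to test models in algebraic statistics. Complete
sets of such equations are known only in a few cases. There is, however,
a general finiteness theorem about them, due to Draisma and Kuttler
\cite{DK}, and the purpose of this paper is to prove it by elementary
means.

Throughout, $K$ is an infinite field. A tensor in $K^{n_1} \otimes \cdots
\otimes K^{n_p}$ is {\em pure} if it has the form $v_1 \otimes \cdots
\otimes v_p$. It has {\em rank} at most $k$ if it is a sum of $k$ pure
tensors, and {\em border rank} at most $k$ if it belongs to the Zariski
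closure of the set of such sums. For $p=2$ both conditions amount to the
vanishing of the minors of size $k+1$. For arbitrary $p$, quadrics suffice
when $k=1$; and in characteristic zero cubics suffice when $k=2$, by work
of Landsberg and Manivel \cite{LM}, extended to the level of ideals by
Raicu \cite{Raicu}. The theorem of Draisma and Kuttler says that some
degree suffices for every $k$. We keep their names for it and for its two
variants.

\begin{thm}[Main Theorem I]
Let $k \in \NN$. There is a number $d$, independent of $p$ and of
$n_1,\ldots,n_p$, such that the tensors of border rank at most $k$ in
$K^{n_1} \otimes \cdots \otimes K^{n_p}$ are the common zeros of a set of
polynomials of degree at most $d$.
\end{thm}

The proof in \cite{DK} takes place in a space of tensors with infinitely
many factors. It shows that the subvariety where all flattenings have
bounded rank is cut out by finitely many orbits of equations, and then
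that this subvariety is Noetherian up to symmetry. The second step rests
on the equivariant basis theorem of Cohen and of Hillar and Sullivant
\cite{Cohen,HS}. Draisma and Eggermont \cite{DE} simplified parts of the
argument while extending it to Abelian tree models, and a further account
is in the survey \cite{Draisma}. All the proofs that we know of follow
this plan, and they are non-constructive.

Our proof uses neither the infinite-dimensional space nor Noetherianity up
to symmetry. We consider a tensor of border rank larger than $k$ for which
every contraction in a single factor has border rank at most $k$, and we
bound its number of factors. The key observation is that such a drop in
border rank can always be seen in an ordinary matrix rank: contracting the
factor $h$ lowers the rank of the flattening between some set $T_h$ of at
most $k$ factors and the rest. If there are many factors, then we can find
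$k+1$ of them such that none lies in the set $T_h$ of another. The
flattening between these $k+1$ factors and the rest then loses rank
whichever of them we contract, and linear algebra shows that this is
impossible.

\begin{re}
For $k \geq 1$ the proof yields the value $d=q^{k^2q}$, where $q=k(2k+1)$,
over every infinite field (Proposition~\ref{prop:Degree}). In particular,
$d$ can be chosen independently of the characteristic, as was anticipated
in the introduction to the arXiv version of \cite{DK}.
\end{re}

Here is the plan of the paper. Section~\ref{sec:Supports} fixes notation,
states the contraction form of the theorem (Main Theorem II), and proves
the lemma from linear algebra. The key observation is
Proposition~\ref{prop:Witness} in Section~\ref{sec:Planes}. In
Section~\ref{sec:Proofs} we prove Main Theorems II and I, and deduce the
infinite-dimensional form of the theorem (Main Theorem III).
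Section~\ref{sec:Degree}, on which nothing else depends, makes the degree
explicit.

\section{Contractions and supports} \label{sec:Supports}

Let $V_i,\ i \in I$ be a finite family of finite-dimensional vector spaces
over $K$. For $T \subseteq I$ put $V_T:=\bigotimes_{i \in T} V_i$, so that
$V_\emptyset=K$. We write $[p]$ for $\{1,\ldots,p\}$, $I-i$ for $I-\{i\}$,
and $\brk$ for border rank. A tensor product of linear maps sends pure
tensors to pure tensors and is continuous, so it cannot raise border rank.

A linear function $x \in V_i^*$ induces a map $V_I \to V_{I-i}$, the {\em
contraction} in the factor $i$, which we write as $\omega \mapsto
x\omega$. Contractions in different factors commute. By a {\em contraction
to $T$} we mean a map $V_I \to V_T$ obtained by contracting once in each
factor outside $T$. The following is Main Theorem II of \cite{DK}, with an
explicit number of factors.

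\begin{thm}[Main Theorem II]
Let $k \in \NN$ and $p \geq q:=k(2k+1)$. A tensor in $V_{[p]}$ has border
rank at most $k$ if and only if all its contractions to $q$-element
subsets of $[p]$ have border rank at most $k$.
\end{thm}

For a subspace $W \subseteq V_I$ and a subset $T \subseteq I$, the {\em
support} $\supp_T W \subseteq V_T$ is the span of the images of $W$ under
all contractions to $T$. For a single tensor $\omega$ we put $\supp_T
\omega:=\supp_T (K\omega)$. It is immediate from the definition that
\begin{align}
\supp_T (\supp_B W) &= \supp_T W
  && \text{for } T \subseteq B \subseteq I, \label{eq:Trans}\\
\supp_T (x\omega) &\subseteq \supp_T \omega
  && \text{for } x \in V_i^*,\ i \notin T, \label{eq:Incl}\\
\supp_{T-i} (x\omega) &= x (\supp_T \omega)
  && \text{for } x \in V_i^*,\ i \in T. \label{eq:Comm}
\end{align}
Since $V_{I-T}^*$ is spanned by pure tensors, $\supp_T \omega$ is the
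image of the {\em flattening} $V_{I-T}^* \to V_T$ defined by $\omega$. A
matrix has the same rank as its transpose, and the minors of size $k+1$ of
a flattening vanish on sums of $k$ pure tensors. Therefore
\begin{equation} \label{eq:Flat}
\dim \supp_T \omega = \dim \supp_{I-T} \omega \leq \brk \omega.
\end{equation}

\begin{re} \label{re:Field}
The numbers in \eqref{eq:Flat} do not change when $K$ is replaced by an
extension field $L$. For the matrix ranks this is clear. For the border
rank, write a polynomial over $L$ as $f=\sum_j c_j f_j$, where the $f_j$
have coefficients in $K$ and the $c_j \in L$ are linearly independent over
$K$. Let $\mu$ be the polynomial map, with integer coefficients, that
parameterises sums of $k$ pure tensors. Then $f \circ \mu=0$ if and only
if $f_j \circ \mu=0$ for all $j$. As $K$ is infinite, this says that $f$
vanishes on the tensors of rank at most $k$ over $L$ if and only if each
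$f_j$ vanishes on those over $K$.
\end{re}

The next lemma will be used twice. It is a form of the subspace lemma of
\cite[Section 4]{DK}, which is proved there with Borel's fixed point
theorem; see also \cite{DE,Draisma}. We give a direct argument.

\begin{lm} \label{lm:Subspace}
Suppose that $I \neq \emptyset$ and that $W \subseteq V_I$ is a subspace
with $\dim W \leq |I|$. Then some contraction in a single factor is
injective on $W$.
\end{lm}

\begin{proof}
Say $I=[m]$, and suppose that every contraction in a single factor kills
some non-zero element of $W$. Starting from any non-zero $w_0 \in W$, we
choose $x_j \in V_j^*$ and non-zero $w_j \in W$ for $j=1,\ldots,m$ in
turn, such that
\[ x_j x_{j-1} \cdots x_{i+1} w_i \neq 0 \quad (0 \leq i<j)
\qquad \text{and} \qquad x_j w_j=0. \]
The first condition asks that $x_j$ kill none of $j$ given tensors. These
are non-zero by the previous step, so the condition excludes finitely many
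proper subspaces of $V_j^*$, and it can be met because $K$ is infinite.
Then $w_j$ exists by our supposition.

For each $i<m$, the map $x_m \cdots x_{i+1}$ kills $w_{i+1},\ldots,w_m$
but not $w_i$. As $w_m \neq 0$, the $m+1$ tensors $w_0,\ldots,w_m$ are
linearly independent. This contradicts $\dim W \leq m$.
\end{proof}

\section{Limits of secant planes} \label{sec:Planes}

This section shows that a contraction which lowers the border rank also
shrinks the support on a small set of factors.

\begin{prop} \label{prop:Witness}
Let $\omega \in V_{[p]}$, $h \in [p]$ and $x \in V_h^*$ be such that $\brk
(x\omega) \leq k < \brk \omega$. Then there is a set $T \subseteq [p]-h$
with $|T| \leq k$ and $\supp_T (x\omega) \neq \supp_T \omega$.
\end{prop}

\begin{ex}
Let $\omega$ be the tensor product of $m$ copies of the identity matrix in
$K^2 \otimes K^2$. It has $2m$ factors, which come in pairs, and its
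border rank is $2^m$, the lower bound coming from \eqref{eq:Flat}. Any
contraction in a single factor $h$ has rank at most $2^{m-1}$. For $T$ we
can take the partner of $h$ alone: the support there drops from dimension
$2$ to dimension at most $1$. The example also shows that the number $q$
in Main Theorem II has to grow with $k$.
\end{ex}

We need the standard fact that a tensor of border rank at most $k$ lies on
a limit of $k$-planes spanned by pure tensors; compare \cite[Theorem
2.5]{BL}, and the unrestrictions of \cite{JJ}. What matters for us is that
the limit has dimension {\em exactly} $k$, however degenerate the tensor
is.

\begin{lm} \label{lm:Plane}
Suppose that $K$ is algebraically closed and that $\dim V_I \geq k$. Then
every $\tau \in V_I$ with $\brk \tau \leq k$ lies in a $k$-dimensional
subspace $E \subseteq V_I$ such that
\begin{enumerate}
\item[(a)] for every additional tensor factor $U$, all elements of $E
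\otimes U \subseteq V_I \otimes U$ have border rank at most $k$; and
\item[(b)] $\dim \supp_T E \leq k$ for all $T \subseteq I$.
\end{enumerate}
\end{lm}

\begin{proof}[Proof of Proposition~\ref{prop:Witness}]
By \eqref{eq:Incl} the conclusion is a statement about dimensions, so by
Remark~\ref{re:Field} we may take $K$ algebraically closed. Put
$I:=[p]-h$. Expanding $\omega$ along a basis of $V_I$ consisting of pure
tensors shows that $\dim V_I \geq \brk \omega>k$. Let $E$ be the subspace
that Lemma~\ref{lm:Plane} provides for $\tau=x\omega$.

By (a), $\omega$ does not lie in $E \otimes V_h$. So $y\omega \notin E$
for some $y \in V_h^*$, and the space $W:=E+K\,y\omega$ has dimension
$k+1$. Applying Lemma~\ref{lm:Subspace} for as long as more than $k$
factors remain, we obtain a contraction $\phi: V_I \to V_T$ with $|T| \leq
k$ that is injective on $W$. Now
\[ \phi(W) \subseteq \supp_T E + \supp_T \omega. \]
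The left-hand side has dimension $k+1$, so by (b) the space $\supp_T E$
does not contain $\supp_T \omega$. But it does contain $\supp_T
(x\omega)$, since $x\omega \in E$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:Plane}]
Let $u_1,\ldots,u_k$ be the standard basis of $K^k$. To a subspace $E
\subseteq V_I$ with basis $e_1,\ldots,e_k$ attach the tensor
$\epsilon_E:=\sum_j e_j \otimes u_j \in V_I \otimes K^k$, which has
$|I|+1$ factors. A change of basis acts only on the last factor, so $\brk
\epsilon_E$ depends only on $E$. Let $Z$ be the set of those $E$ in the
Grassmannian of $k$-planes in $V_I$ for which $\brk \epsilon_E \leq k$. It
is closed, since on each standard affine chart the $e_j$ can be chosen as
regular functions of $E$.

Every $E \in Z$ satisfies (a), because each element of $E \otimes U$ is
obtained from $\epsilon_E$ by a linear map $K^k \to U$. It satisfies (b)
by \eqref{eq:Flat}, because $E=\supp_I \epsilon_E$ and hence $\supp_T
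E=\supp_T \epsilon_E$ by \eqref{eq:Trans}.

It remains to find an $E \in Z$ containing $\tau$. The union of all $E \in
Z$ is the projection to $V_I$ of the closed set $\{(E,v) \in Z \times V_I
\mid v \in E\}$, and is therefore closed, as $Z$ is projective. Since
$\dim V_I \geq k$, any tensor of rank at most $k$ lies in the span of $k$
linearly independent pure tensors, and such a span belongs to $Z$. So the
union contains all tensors of rank at most $k$, and hence it contains
$\tau$.
\end{proof}

\section{Proofs of the main theorems} \label{sec:Proofs}

We keep the notation $q=k(2k+1)$, and begin with Main Theorem II, from
which the other two follow. The choice of the set $H$ below is the
classical argument for free sets of a set mapping \cite{BE}.

\begin{proof}[Proof of Main Theorem II]
Contractions do not raise border rank, which gives one implication. For
the other it is enough, by induction on $p$, to show that if $p>q$ and
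$\omega \in V_{[p]}$ has border rank larger than $k$, then so does some
contraction of $\omega$ in a single factor. Suppose instead that all these
contractions have border rank at most $k$.

For each $h \in [p]$ choose $x_h \in V_h^*$ so as to maximise $\dim
\supp_B (x_h\omega)$ for all $B \subseteq [p]-h$ at once. This is possible
because each of the finitely many sets $B$ imposes a non-empty
Zariski-open condition on $x_h$, and $K$ is infinite.
Proposition~\ref{prop:Witness} gives sets $T_h \subseteq [p]-h$ with
$|T_h| \leq k$ and
\begin{equation} \label{eq:Drop}
\supp_{T_h} (x_h\omega) \neq \supp_{T_h} \omega.
\end{equation}

Form an undirected graph on $[p]$ by joining each $h$ to the elements of
$T_h$. Any $m \geq 1$ vertices span at most $km$ edges, so one of them has
at most $2k$ neighbours among the others. Select such a vertex of the
graph, delete it together with its neighbours, and repeat with what
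remains. The first $k$ rounds delete at most $k(2k+1)<p$ vertices, so we
can select a set $H$ of $k+1$ pairwise non-adjacent vertices. Put
$B:=[p]-H$. Then $T_h \subseteq B$ for all $h \in H$.

Let $W:=\supp_H \omega$ and $r:=\dim W=\dim \supp_B \omega$.
Lemma~\ref{lm:Subspace}, applied to a subspace of $W$ of dimension
$\min(r,k+1)$, gives $h \in H$ and $x \in V_h^*$ for which the first
inequality in
\[ \min(r,k+1) \leq \dim xW = \dim \supp_B (x\omega)
\leq \dim \supp_B (x_h\omega) \leq k \]
holds. The equality follows from \eqref{eq:Comm} and \eqref{eq:Flat}, the
next inequality from the choice of $x_h$, and the last from
\eqref{eq:Flat} and $\brk(x_h\omega) \leq k$. So the minimum is $r$, and
\eqref{eq:Incl} forces $\supp_B (x_h\omega)=\supp_B \omega$. Since $T_h
\subseteq B$, \eqref{eq:Trans} now gives $\supp_{T_h}
(x_h\omega)=\supp_{T_h} \omega$, contradicting \eqref{eq:Drop}.
\end{proof}

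\begin{re}
Main Theorem II also holds for rank in place of border rank, with the same
$q$ and the same proof. In Proposition~\ref{prop:Witness} one then stays
over $K$ and takes for $E$ a span of $k$ linearly independent pure tensors
that contains $x\omega$.
\end{re}

With the number of factors bounded, it remains to bound their dimensions.
This reduction is well known; see \cite{AR,DK}.

\begin{proof}[Proof of Main Theorem I]
Let $F$ be a finite set of polynomials defining the tensors of border rank
at most $k$ in the single space $(K^k)^{\otimes q}$, and let $d \geq k+1$
bound their degrees. Put $V_i:=K^{n_i}$. After adding one-dimensional
factors we may assume that $p \geq q$. Consider the following polynomials
on $V_{[p]}$:
\begin{enumerate}
\item[(i)] the minors of size $k+1$ of the flattenings $V_{[p]-i}^* \to
V_i$, for $i \in [p]$;
\item[(ii)] the compositions $f \circ (\bigotimes_{i \in Q} \alpha_i)
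\circ \phi$, where $\phi$ is a contraction to a $q$-element set $Q$, the
$\alpha_i: V_i \to K^k$ are linear, and $f \in F$.
\end{enumerate}
They have degree at most $d$ and vanish on all tensors of border rank at
most $k$.

Conversely, suppose that they vanish at $\omega$. By (i), each space
$U_i:=\supp_{\{i\}} \omega$ has dimension at most $k$. Choose $\alpha_i:
V_i \to K^k$ and $\beta_i: K^k \to V_i$ such that $\beta_i \alpha_i$ is
the identity on $U_i$. A contraction $\tau$ of $\omega$ to a $q$-element
set $Q$ lies in $\bigotimes_{i \in Q} U_i$, so it is the image under
$\bigotimes_{i \in Q} \beta_i$ of the tensor $(\bigotimes_{i \in Q}
\alpha_i)\tau$. By (ii), that tensor has border rank at most $k$. Hence
$\brk \tau \leq k$ for all such $\tau$, and Main Theorem II gives $\brk
\omega \leq k$.
\end{proof}

To state the third form of the theorem, fix a finite-dimensional space $V$
and a non-zero $x_0 \in V^*$. Let $A_\infty$ be the space of sequences
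$\omega=(\omega_p)_p$ in which $\omega_p \in V^{\otimes p}$ arises from
$\omega_{p+1}$ by contracting the last factor with $x_0$. A polynomial on
$A_\infty$ is a polynomial in some $\omega_p$. The group $G_p:=S_p \ltimes
\GL(V)^p$ acts on $A_\infty$ through its action on the first $p$ factors
of $\omega_p,\omega_{p+1},\ldots$, and so $G_\infty:=\bigcup_p G_p$ acts
as well. It preserves the set $X_\infty^{\leq k}$ of sequences with $\brk
\omega_p \leq k$ for all $p$.

\begin{thm}[Main Theorem III]
For each $k \in \NN$, finitely many $G_\infty$-orbits of polynomials cut
out $X_\infty^{\leq k}$ from $A_\infty$.
\end{thm}

\begin{proof}
Take finitely many polynomials in $\omega_q$ expressing that $\brk
\omega_q \leq k$. Their orbits vanish on $X_\infty^{\leq k}$. Conversely,
suppose that these orbits vanish at $\omega$, and let $p \geq q$. Every
non-zero contraction of $\omega_p$ to $q$ factors equals $(g\omega)_q$ for
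some $g \in G_p$: move the retained factors to the front, and use the
transitivity of $\GL(V)$ on $V^*-\{0\}$ in the others. So all these
contractions have border rank at most $k$, and Main Theorem II gives $\brk
\omega_p \leq k$. The terms with $p<q$ are contractions of $\omega_q$, and
so $\omega \in X_\infty^{\leq k}$.
\end{proof}

\section{Which degree?} \label{sec:Degree}

The number $d$ in our proof of Main Theorem I is governed by one variety,
so that general estimates apply. We use two facts over an algebraically
closed field, both of which can be found in \cite{Heintz}. First, by
B\'ezout's inequality, the zero set of $m$ polynomials of degree at most
$q$, where $q \geq 1$, has at most $q^m$ irreducible components. Second,
an irreducible affine variety of degree $\delta$ is the zero set of
polynomials of degree at most $\delta$.

\begin{prop} \label{prop:Degree}
For $k \geq 1$ and every infinite field $K$, Main Theorem I holds with
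$d=q^{k^2q}$, where $q=k(2k+1)$.
\end{prop}

\begin{proof}
Let $L$ be the algebraic closure of $K$, and let $X \subseteq
(L^k)^{\otimes q}$ be the variety of tensors of border rank at most $k$.
It is the closure of the image of a polynomial map $\mu$ of degree $q$ in
$k^2q$ variables, so it is irreducible of some dimension $m \leq k^2q$. A
general affine subspace of codimension $m$ meets $X$ in $\deg X$ points,
all in the image of $\mu$. The preimage of this subspace is defined by $m$
polynomials of degree at most $q$, and $\mu$ is constant on each of its
irreducible components. Hence $\deg X \leq q^m \leq d$, and $X$ is the
zero set of finitely many polynomials over $L$ of degree at most $d$.
Splitting these into polynomials over $K$ as in Remark~\ref{re:Field}, we
obtain a set $F$ as in the proof of Main Theorem I whose elements have
degree at most $d$. Finally, $d \geq k+1$.
\end{proof}

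We do not expect either $q$ or $d$ to be optimal. Our argument does not
recover the Noetherianity of the flattening variety proved in \cite{DK},
which applies to all its $G_\infty$-stable closed subsets. And, like the
main theorems of \cite{DK}, it concerns zero sets only: it does not bound
the degrees of generators of the ideal. For symmetric tensors in
characteristic zero, such a bound was proved by Sam \cite{Sam}.

\end{document}
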